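\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\Mat}{Mat}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\p{\mathfrak{p}}
\def\m{\mathfrak{m}}
\def\frP{\mathfrak{P}}
\def\eps{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\set}[1]{\left\lbrace#1\right\rbrace}
\renewcommand{\bar}{\overline}

\title[Groups of rational points and arbitrary endomorphism algebras]{Groups of rational points of abelian varieties over finite fields with arbitrary endomorphism algebra}
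\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be any abelian variety over a finite field $\F_q$, with Frobenius endomorphism $\pi$. We prove that the group $A(\F_{q^n})$ is determined by $\End(A)$ and $\pi$ if, at each prime containing $1-\pi^n$, either $\End(A)$ has Cohen-Macaulay type at most $2$ or its center is Gorenstein. This removes from a theorem of Marseglia and Springer both the hypothesis that $\End(A)$ is commutative and the hypothesis that $A$ is ordinary or $q$ is prime. The bounds are optimal: the conclusion fails for an endomorphism ring of type $3$ whose center has type $2$. For commutative endomorphism rings of type $3$ we prove an inequality, which in turn fails in type $4$. Finally, we construct an abelian variety that has the same endomorphism ring as its dual but a different group of rational points.
\end{abstract}

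\maketitle

\section{Introduction}

Lenstra \cite{Len96} showed that the groups of rational points of an elliptic curve over a finite field can be read off from its endomorphism ring, whether or not this ring is commutative. In higher dimension this is false, and one looks for conditions on the ring which restore it.

Springer \cite{Spr21} found two such conditions for simple abelian varieties: the ring is commutative and Gorenstein, or its center is maximal at the relevant primes. Marseglia and Springer \cite{MS} extended the first to nonsimple varieties. They also reached commutative rings of Cohen-Macaulay type $2$, for varieties which are ordinary or defined over a prime field. In this paper we treat all abelian varieties over all finite fields, and we determine exactly which bounds on the types of the endomorphism ring and of its center suffice.

\subsection*{Notation and conventions}
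All morphisms are defined over $\F_q$. For an abelian variety $A$ over $\F_q$, we write $S=\End(A)$, $C$ for the center of $S$, $\pi\in C$ for the Frobenius endomorphism, and $h$ for its characteristic polynomial. We call $A$ \emph{squarefree} if $h$ is squarefree, which happens exactly when $S=C$; see \cite[Thm.~2]{Tat66}. An equality $\End(B)=S$ refers to a ring isomorphism which matches the Frobenius endomorphisms.

A \emph{prime} of $C$ is a maximal ideal $\p$, and a subscript $\p$ denotes completion. Let $S^t\cong\Hom_\Z(S,\Z)$ be the trace dual of $S$. The \emph{type} $\type_\p(S)$ is the minimal number of generators of $S^t_\p$ as a left $S_\p$-module, and $\type_\p(C)$ is defined in the same way. For commutative rings this is the Cohen-Macaulay type used in \cite{MS}, and type $1$ means Gorenstein.

\subsection{Groups of rational points and endomorphism rings}
Let $A$ be squarefree. By \cite[Main Thm.~1]{MS}, we have
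\begin{equation}\label{eq:MS}
A(\F_{q^n})\cong \frac{S}{(1-\pi^n)S}
\end{equation}
as $S$-modules if $\type_\p(S)=1$ for all $\p$ containing $1-\pi^n$. The same theorem gives \eqref{eq:MS} as groups if these types are at most $2$, provided that $A$ is ordinary or $q$ is prime.

For noncommutative $S$, the right side of \eqref{eq:MS} is in general too large, and we replace it as follows. If $\pi\notin\p$, then $S_\p\otimes\Q$ is a product of matrix algebras over fields. Let $V_\p$ be the direct sum of its simple modules, each taken once. Call a lattice $P\subset V_\p$ \emph{standard} if $\set{a\in S_\p\otimes\Q: aP\subseteq P}=S_\p$ and $P$ has no quotient $U\oplus U$ with $U$ a simple $S_\p$-module. For commutative $S$, the standard lattices are those isomorphic to $S_\p$.

\begin{mainthm}\label{main:points}
Let $A$ be an abelian variety over $\F_q$ and fix $n\geq1$. Assume that every prime $\p$ of $C$ containing $1-\pi^n$ satisfies
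\[ \type_\p(S)\leq2\qquad\text{or}\qquad\type_\p(C)=1. \]
\begin{enumerate}[(a)]
\item For each such $\p$ there is a standard lattice $P_\p$, unique up to isomorphism, and there is an isomorphism of groups
\[ A(\F_{q^n})\cong\bigoplus_{\p\ni1-\pi^n}\frac{P_\p}{(1-\pi^n)P_\p}. \]
In particular, $B(\F_{q^n})\cong A(\F_{q^n})$ whenever $\End(B)=S$. If $A$ is squarefree, then \eqref{eq:MS} holds as groups.
\item Let $w$ be the number of these primes for which $C_\p$ is not Gorenstein and $S_\p$ is a full matrix ring over $C_\p$. Exactly $2^w$ isomorphism classes of $S$-modules occur as $B(\F_{q^n})$ with $\End(B)=S$. If $w=0$, then the isomorphism in (a) can be chosen $S$-linear.
\item Suppose that $C_\p$ is Gorenstein, or that no irreducible factor of $h$ has twice the multiplicity of another. Then $S_\p$ contains an idempotent $e$ such that $C_\p\to eS_\p e$ is bijective, and $P_\p\cong S_\p e$.
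\end{enumerate}
\end{mainthm}

This contains both parts of \cite[Main Thm.~1]{MS}. The noncommutative result \cite[Thm.~1.3.(b)]{Spr21} concerns the case where $A$ is simple and each $C_\p$ is a discrete valuation ring.

The proof uses Tate modules in place of categorical equivalences. This works also at the characteristic, because only the \'etale part of the $p$-divisible group contributes rational points. For squarefree $A$, this observation and Marseglia's classification of ideals in type $2$ \cite[Thm.~6.2]{Mar} are enough. The main work is Theorem~\ref{thm:type2}, which extends that classification to noncommutative orders.

\subsection{Optimality}
It is known that $\type_\p(S)\leq3$ does not suffice: \cite[Ex.~6.7]{MS} gives a counterexample with $S=C$ of type $3$. This leaves open whether $\type_\p(C)\leq2$ suffices. It does not, even together with $\type_\p(S)\leq 3$.

\begin{mainthm}\label{main:sharp}
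There are isogenous ordinary abelian varieties $A$ and $B$ over $\F_{23}$ with $\End(A)=\End(B)=S$, such that $\type_\p(C)\leq2$ and $\type_\p(S)\leq3$ for all $\p$, but $A(\F_{23})\not\cong B(\F_{23})$.
\end{mainthm}

Thus bounds $\type_\p(C)\leq a$ and $\type_\p(S)\leq b$ guarantee that $S$ determines the group of points if and only if $a=1$ or $b\leq2$. For squarefree varieties, \eqref{eq:MS} persists one step further as an inequality. We write $G[m]$ for the $m$-torsion of an abelian group $G$.

\begin{mainthm}\label{main:type3}
Let $A$ be a squarefree abelian variety over $\F_q$ with $\type_\p(S)\leq3$ for all $\p$ containing $1-\pi^n$. Then, for every $m\geq1$,
\[ \#A(\F_{q^n})[m]\quad\text{divides}\quad\#\left(\frac{S}{(1-\pi^n)S}\right)[m]. \]
This is false if $3$ is replaced by $4$.
\end{mainthm}

The divisibility is an application of a theorem of Gulliksen \cite{Gul72}.

\subsection{Duality}
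The introduction of \cite{MS} leaves open whether a squarefree $A$ can satisfy $\End(A)=\End(A^\vee)$ and $A(\F_q)\not\cong A^\vee(\F_q)$. Example~\ref{ex:dual} gives an ordinary fourfold with these properties. All our examples are verified by hand.

\subsection{Related literature}
The groups occurring in a squarefree isogeny class are classified in \cite{Ryb10}. Categorical descriptions of abelian varieties beyond the ordinary and prime field cases are given in \cite{BKM} and \cite{Ryb26}. In particular, \cite{BKM} describes the \'etale part of the $p$-divisible group of a squarefree variety by a fractional ideal. Faithful modules over noncommutative Artinian rings are studied in \cite{Ber15} through the socle of the ring, in a spirit similar to Section~\ref{sec:type2}.

\section{Lattices and multiplicator rings}\label{sec:lattices}

Let $Z$ be $\Z_\ell$ or the ring $W$ of Witt vectors of $\bar\F_\ell$, with fraction field $Q$ and residue field $k$. Let $K$ be an \'etale $Q$-algebra and $V$ a faithful finitely generated $K$-module. Put $H=\End_K(V)$ and $V^*=\Hom_K(V,K)$.

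We treat $x\in V$ as a column and $y\in V^*$ as a row. So $yx=y(x)\in K$, and $xy\in H$ is the map $v\mapsto (yv)x$. The trace $\tr\colon H\to K$ satisfies $\tr(xy)=yx$. A product of $Z$-submodules means the $Z$-span of the products of their elements.

A \emph{lattice} is a finitely generated $Z$-submodule of full rank. The \emph{trace dual} of a lattice $T\subset V$ is
\[ T^t=\set{y\in V^*:\Tr_{K/Q}(yT)\subseteq Z}. \]
Trace duals of lattices in $K$ and in $H$ are defined using $\Tr_{K/Q}$ and $\Tr=\Tr_{K/Q}\circ\tr$. For lattices $I,I'\subset K$ we put $(I:I')=\set{a\in K:aI'\subseteq I}$, so that $(I:I')=(I'^t:I^t)=(I^tI')^t$.

The \emph{multiplicator ring} of $T$ is $S=\set{a\in H:aT\subseteq T}$. We fix an order $S$ of this form, and let $\cL(S)$ be the set of lattices in $V$ with multiplicator ring $S$. The center of $S$ is $C=S\cap K$. For $T\in\cL(S)$, the ring $S$ consists of all $C$-linear endomorphisms of $T$ and also, acting on the right, of all those of $T^t$. Every $S$-linear map between members of $\cL(S)$ is multiplication by an element of $K$.

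\begin{lemma}\label{lem:trace}
Let $T\in\cL(S)$.
\begin{enumerate}[(a)]
\item We have $S^t=TT^t$ and $C^t=T^tT$.
\item For $a\in H$, the conditions $a\in S$, $aS^t\subseteq S^t$ and $S^ta\subseteq S^t$ are equivalent.
\item For $r\in C\cap K^\times$, the $Z$-modules $T/rT$ and $T^t/rT^t$ are isomorphic.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\Tr(axy)=\Tr_{K/Q}(yax)$, an element $a\in H$ lies in $(TT^t)^t$ if and only if $aT\subseteq T$. Likewise $(T^tT)^t=C$, and (a) follows. Either inclusion in (b) gives $\Tr(aS^t)\subseteq Z$, hence $a\in S$; the converse is clear. For (c), note that $r$ acts on $T$ and $T^t$ by transposed matrices over $Z$, which have the same Smith normal form.
\end{proof}

\emph{Until the end of Section~\ref{sec:type2}, we assume that $C$ is local}, with maximal ideal $\m$. We write $\type(S)$ and $\type(C)$ for the minimal numbers of generators of the left modules $S^t$ and $C^t$. As in the introduction, $T\in\cL(S)$ is \emph{standard} if it has no quotient $U\oplus U$ with $U$ simple.

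The next result rests on the existence of a free summand, an observation that goes back to Bass \cite[\S7]{Bas63}.

\begin{prop}\label{prop:gor}
If $\type(C)=1$, then there is an idempotent $e\in S$ such that $C\to eSe$ is bijective. Every member of $\cL(S)$ is isomorphic to $Se$ and is standard.
\end{prop}
\begin{proof}
Write $C^t=\gamma C$ and take $T\in\cL(S)$. As $T^tT=\gamma C$ and $C$ is local, there are $x\in T$ and $y\in T^t$ with $yx=\gamma$. The map $\gamma^{-1}y\colon T\to C$ sends $x$ to $1$. So $e=\gamma^{-1}xy$ is an idempotent of $S$ with $eT=Cx\cong C$, and $eSe=\End_C(eT)\cong C$.

Now let $T'\in\cL(S)$. The lattice $eT'$ in $eV\cong K$ has multiplicator ring $eSe\cong C$. By the first paragraph it has a free summand, so $eT'\cong C$. Hence $Se=\Hom_C(eT',T')\cong T'$. Finally, $Se$ has a unique maximal submodule because $eSe$ is local.
\end{proof}

\section{Orders of type at most 2}\label{sec:type2}

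This section proves the following classification.

\begin{thm}\label{thm:type2}
Assume that $\type(S)\leq2$ and that $C$ is not Gorenstein. Then there is $d\geq1$ such that one of the following holds.
\begin{enumerate}[(a)]
\item We have $\type(C)=2$ and $S\cong\Mat_d(C)$. Up to isomorphism, the members of $\cL(S)$ are $C^{\oplus d}$ and $(C^t)^{\oplus d}$.
\item All members of $\cL(S)$ are isomorphic and standard. The set of dimensions of $V$ over the field factors of $K$ is $\set{d,2d}$.
\end{enumerate}
\end{thm}

\begin{example}
Case (b) occurs. Take $K=Q^3$. Let $R_1\subset Q\times Q\times0$ and $R_2\subset0\times Q\times Q$ be copies of the Gorenstein ring $Z+\ell Z^2$, and put $T=R_1\oplus R_2$. Then $C=Z+\ell Z^3$ has type $2$, and
\[ S^t=\begin{pmatrix}R_1^t&\ell^{-1}Z\\ \ell^{-1}Z&R_2^t\end{pmatrix} \]
is generated by one diagonal and one antidiagonal matrix.
\end{example}

We keep the hypotheses of the theorem, and first treat $Z=W$. Then $k$ is algebraically closed. By Nakayama's lemma, a finitely generated $Z$-module is therefore not a finite union of proper submodules. We refer to this fact as \emph{avoidance}.

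\subsection{Counting generators of the trace dual}
Let $J$ be the Jacobson radical of $S$. Let $U_1,\dots,U_m$ be the simple left $S$-modules and put $d_i=\dim_kU_i$. Choose orthogonal primitive idempotents $e_i\in S$ with $Se_i/Je_i\cong U_i$. Then $S\cong\bigoplus_i(Se_i)^{\oplus d_i}$ and $S=\sum_iSe_iS$. For a finitely generated left module $X$, the multiplicity of $U_i$ in $X/JX$ is $\dim_ke_i(X/JX)$. Put
\[ N=S^t/JS^t,\qquad c_{ij}=\dim_ke_iNe_j. \]
Thus $c_{ij}$ is the multiplicity of $U_i$ in $S^te_j/JS^te_j$. Since $S^t\cong\bigoplus_j(S^te_j)^{\oplus d_j}$ is a quotient of $S\oplus S$, we have
\begin{equation}\label{eq:row}
\sum_jc_{ij}d_j\leq2d_i\qquad\text{for all }i.
\end{equation}

Write $K=\prod_\kappa K_\kappa$ as a product of fields, and correspondingly $V=\bigoplus_\kappa V_\kappa$. Put $r_{\kappa j}=\dim_{K_\kappa}e_jV_\kappa$. Let $\eps_j\in K$ be the idempotent supported on those $\kappa$ with $r_{\kappa j}\geq1$.

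\begin{lemma}\label{lem:conn}
If $\eps\in K$ is a nonzero idempotent with $\eps e_s\in S$ for all $s$, then $\eps=1$. Consequently, if $\cM$ is a nonempty set of indices with $\eps_j\eps_s=0$ for all $j\in\cM$ and $s\notin\cM$, then $\cM=\set{1,\dots,m}$.
\end{lemma}
\begin{proof}
We have $\eps\in\sum_sS\eps e_sS\subseteq S$, so $\eps$ lies in the local ring $C$. For the second claim, let $\eps$ be supported on the union of the supports of the $\eps_j$ with $j\in\cM$. Then $\eps e_s$ equals $e_s$ for $s\in\cM$ and $0$ otherwise.
\end{proof}

\begin{lemma}\label{lem:dom}
For each $\kappa$ there are an index $i=i(\kappa)$ with $r_{\kappa i}\geq1$ and an element $x\in e_iT$, for any given $T\in\cL(S)$, such that the image of $xT^te_j$ in $N$ has dimension at least $r_{\kappa j}$ for all $j$. In particular, $c_{ij}\geq r_{\kappa j}$ for all $j$, and $d_j\leq d_i$ whenever $r_{\kappa j}\geq1$.
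\end{lemma}
Here the index $i(\kappa)$ is chosen after $T$ is given.
\begin{proof}
Let $\cO$ be the valuation ring of $K_\kappa$, with maximal ideal $\frP$. Let $L$ and $L'$ be the $\cO$-spans of the projections of $T$ and $T^t$ to $V_\kappa$ and $V_\kappa^*$. Since $\cO=Z+\frP$, the maps $T\to L/\frP L$ and $T^t\to L'/\frP L'$ are onto. Choose a simple quotient $U_i$ of the $S$-module $L/\frP L$, and let $\lambda\colon T\to U_i$ be the resulting surjection. As $e_iU_i\neq0$, we have $r_{\kappa i}\geq1$.

The projection of $S^t=TT^t$ to $\End_{K_\kappa}(V_\kappa)$ lies in $L\otimes_\cO L'$. We obtain a left $S$-linear map
\[ S^t\longrightarrow U_i\otimes_kL'/\frP L',\qquad xy\longmapsto\lambda(x)\otimes y, \]
which factors through $N$. If $x\in e_iT$ and $\lambda(x)\neq0$, then $xT^te_j$ maps onto $\lambda(x)\otimes(L'/\frP L')e_j$, of dimension $r_{\kappa j}$.

Finally, if $j\neq i$ and $r_{\kappa j}\geq1$, then \eqref{eq:row} gives $d_i+d_j\leq2d_i$.
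\end{proof}

For the rest of this subsection, fix $T\in\cL(S)$ and the indices $i(\kappa)$.

\begin{lemma}\label{lem:col}
Let $j$ be an index with $c_{ij}\leq1$ for all $i$, and assume $e_jN\neq0$. Then $c_{jj}=1$. Moreover, there is a nonempty set of indices $\Gamma$, not containing $j$, such that for each $s\in\Gamma$ some $i\in\Gamma$ satisfies $c_{is}\geq1$ and $c_{ij}\geq1$.
\end{lemma}
\begin{proof}
We have $S^te_j=T\cdot T^te_j$. By avoidance, there is $y\in T^te_j$ with $e_iTy\not\subseteq JS^t$ for every $i$ such that $c_{ij}=1$. Nakayama's lemma gives $S^te_j=Ty$. Hence $He_j=Vy$, so $V^*e_j=Ky$ and $y$ has the same support as $\eps=\eps_j$. Therefore
\begin{equation}\label{eq:col}
S^te_j\cong\eps T.
\end{equation}
From $e_jN\neq0$ we get $e_jT\neq e_jJT$. Since $e_j\eps=e_j$, the isomorphism \eqref{eq:col} gives $c_{jj}=\dim_ke_jT/e_jJT$, so this number equals $1$. We construct $\Gamma$ in two cases.

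\emph{Case 1: $\eps\neq1$.} Put $\Gamma=\set{s:\eps e_s\notin S}$. It does not contain $j$, and it is nonempty by Lemma~\ref{lem:conn}. Consider the $S$-bimodule
\[ D=S^t/\set{a\in S^t:\eps a\in S^t}. \]
By Lemma~\ref{lem:trace}.(b), each of the conditions $De_s\neq0$ and $e_sD\neq0$ is equivalent to $s\in\Gamma$. Given $s\in\Gamma$, choose a simple quotient $U_i$ of $De_s$. Then $c_{is}\geq1$, and $i\in\Gamma$ because $e_iD\neq0$. For some $y'\in T^te_s$, the map $T\to De_s\to U_i$ induced by $v\mapsto vy'$ is nonzero. It kills every $v$ with $\eps v=0$. So $U_i$ is a quotient of $\eps T$, and $c_{ij}\geq1$ by \eqref{eq:col}.

\emph{Case 2: $\eps=1$.} If $c\in K$ and $cy\in T^t$, then $cTy\subseteq S^te_j=Ty$, so $c\in C$. Thus $T^te_j=Cy\cong C$. It follows that $e_jSe_j=Ce_j$ and $e_jJe_j=\m e_j$, and by duality $y$ maps $e_jT$ isomorphically onto $C^t$. Put
\[ \Gamma=\set{s\neq j:T^te_sT\not\subseteq\m C^t}. \]
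Since $c_{jj}=1$, the submodule
\[ yJT=\sum_syJe_sT=\m C^t+\sum_{s\neq j}yJe_sT \]
has colength $1$ in $C^t$. As $C$ is not Gorenstein, it differs from $\m C^t$. Hence $\Gamma$ is nonempty.

Let $s\in\Gamma$. By Nakayama's lemma, $S^te_s$ is the sum of the modules $Se_iS^te_s$ with $c_{is}\geq1$. Applying $\tr$, we see that $T^te_sT$ is the sum of the corresponding $T^te_sSe_iT$. So there is an $i$ with $c_{is}\geq1$ and $T^te_sSe_iT\not\subseteq\m C^t$.

Suppose that $i=j$. Then $T^te_sSe_j\not\subseteq\m y$, so $y=y'a$ for some $y'\in T^te_s$ and $a\in e_sSe_j$. The $C$-linear map $T^te_j\to T^te_s$ sending $y$ to $y'$ is given by some $b\in e_jSe_s$, and $ba=e_j$. This is impossible, since $e_s$ kills $U_j$ while $e_j$ does not. So $i\neq j$, and therefore $i\in\Gamma$. Finally, $U_i$ is a quotient of $S^t=TT^t$, hence of $T$. Thus $c_{ij}\geq1$ by \eqref{eq:col}.
\end{proof}

\begin{prop}\label{prop:matrix}
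All the $d_i$ are equal, and every row and every column of the matrix $(c_{ij})$ has sum $2$.
\end{prop}
\begin{proof}
Put $d=\max_id_i$ and $\cM=\set{i:d_i=d,\ e_iN\neq0}$. By Lemma~\ref{lem:dom}, if $d_j=d$ and $r_{\kappa j}\geq1$, then $i(\kappa)\in\cM$. In particular, $\cM$ is nonempty. We claim that
\begin{equation}\label{eq:colsum}
\sum_{i\in\cM}c_{ij}\geq2\qquad\text{for all }j\in\cM.
\end{equation}
If $c_{ij}\geq2$ for some $i$, then $i\in\cM$ by \eqref{eq:row}, and \eqref{eq:colsum} holds. Otherwise Lemma~\ref{lem:col} applies. Choose $s\in\Gamma$ with $d_s$ maximal, and let $i\in\Gamma$ be as in that lemma. By \eqref{eq:row},
\[ d+d_s\leq2d_i\leq2d_s, \]
so $d_s=d_i=d$. Hence $i\in\cM$ and $i\neq j$, and $c_{ij}+c_{jj}=2$ proves the claim.

On the other hand, let $i\in\cM$. Then \eqref{eq:row} gives $\sum_{j\in\cM}c_{ij}\leq2$, and equality forces $c_{is}=0$ for all $s\notin\cM$. Summing over $\cM\times\cM$ shows that all these inequalities, and all those in \eqref{eq:colsum}, are equalities.

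Now let $j\in\cM$ and $\eps_j\eps_s\neq0$. Choose $\kappa$ with $r_{\kappa j},r_{\kappa s}\geq1$. Then $i(\kappa)\in\cM$ and $c_{i(\kappa)s}\geq1$, so $s\in\cM$. By Lemma~\ref{lem:conn}, the set $\cM$ contains every index.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:type2}]
In Steps 1--4 we have $Z=W$. Let $d$ be the common value of the $d_i$ and put $e=e_1+\dots+e_m$. Then $S\cong\Mat_d(eSe)$. The Morita equivalence $T\mapsto eT$ identifies $\cL(S)$ with $\cL(eSe)$ and preserves standard lattices. The center and the numbers $c_{ij}$ do not change. So we may assume $d=1$, that is, $S/J\cong k^m$. By Proposition~\ref{prop:matrix} and Lemma~\ref{lem:dom}, we then have $\dim_ke_iN=2$ for all $i$ and $\dim_{K_\kappa}V_\kappa\leq2$ for all $\kappa$. Let $\eps\in K$ be the idempotent supported where the latter dimension is $2$. Let $T\in\cL(S)$ be arbitrary.

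\emph{Step 1: the case $\eps=0$.} Here $S=C$ has type $2$, and (a) is \cite[Thm.~6.2]{Mar}. We recall the argument. Choose $x_1,x_2\in T$ and $y_1,y_2\in T^t$ such that $x_1y_1,x_2y_2$ is a basis of $N$. Suppose that no $xT^t$ with $x\in T$, and no $Ty$ with $y\in T^t$, maps onto $N$. Then in $N$ the element $x_1y_2$ is a multiple of both basis vectors, hence zero, and so is $x_2y_1$. But then $(x_1+x_2)T^t$ maps onto $N$, a contradiction. By Nakayama's lemma, $T^t\cong C^t$ or $T\cong C^t$, as required.

From now on $\eps\neq0$, and we prove (b).

\emph{Step 2: there are $x\in T$ and $y_1,y_2\in T^t$ with $S^t=Sxy_1+Sxy_2$.} We first find, for each $i$, an element $x_i\in e_iT$ such that $x_iT^t$ maps onto $e_iN$. If $m=1$, apply Lemma~\ref{lem:dom} to a $\kappa$ in the support of $\eps$.

Let $m>1$, and suppose that some $c_{ij}$ equals $2$. It is then the only nonzero entry in its row and in its column. For each $\kappa$ with $r_{\kappa j}\geq1$, Lemma~\ref{lem:dom} gives first $i(\kappa)=i$, and then $r_{\kappa s}=0$ for all $s\neq j$. This contradicts Lemma~\ref{lem:conn}. So each $e_iN$ is the direct sum of two lines $e_iNe_j$ and $e_iNe_s$. By avoidance, there is $x_i\in e_iT$ for which both $x_iT^te_j$ and $x_iT^te_s$ are nonzero in $N$, as desired.

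Using avoidance twice more, choose $y_1$ and then $y_2$ so that $x_iy_1,x_iy_2$ is a basis of $e_iN$ for every $i$. Then $x=\sum_ix_i$ works, by Nakayama's lemma.

\emph{Step 3: $T=Sx$.} By Step 2, every component of $x$ in $V=\bigoplus_\kappa V_\kappa$ is nonzero, and $\eps y_1,\eps y_2$ is an $\eps K$-basis of $\eps V^*$. The map $(v_1,v_2)\mapsto v_1y_1+v_2y_2$ is therefore a bijection $(\eps V)^{\oplus2}\to\eps H$. It sends both $(\eps Sx)^{\oplus2}$ and $(\eps T)^{\oplus2}$ onto $\eps S^t$. Hence
\begin{equation}\label{eq:half}
\eps T=\eps Sx\qquad\text{and}\qquad(\eps T)^{\oplus2}\cong\eps S^t.
\end{equation}
It remains to show that $Sx$ contains every $v\in T$ with $\eps v=0$. Outside the support of $\eps$ the spaces $V_\kappa$ are lines, so $v=cx$ with $c\in K$. Then $cS^t=Svy_1+Svy_2\subseteq S^t$, and $c\in S$ by Lemma~\ref{lem:trace}.(b).

Thus $T$ is cyclic. Since $S/J\cong k^m$, it is standard. Also $\eps\neq1$, for otherwise \eqref{eq:half} would give $S^{\mathrm{op}}\cong\End_S(S^t)\cong\Mat_2(C)$, whereas $S/J$ is commutative. This proves the claim on dimensions.

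\emph{Step 4: uniqueness.} Let $T'\in\cL(S)$. By \eqref{eq:half} and the Krull--Schmidt theorem, $\eps T'\cong\eps T$. After scaling $T'$ by an element of $K^\times$, we have $\eps T'=\eps T$. The module
\[ \set{(v,v')\in T\oplus T':\eps v=\eps v'} \]
then maps onto both $T$ and $T'$. Since $S/J\cong k^m$, the elements of a cyclic $S$-module which fail to generate it form a finite union of proper submodules. By avoidance, there are generators $v$ of $T$ and $v'$ of $T'$ with $\eps v=\eps v'$. Their remaining components are nonzero vectors in lines. So $v'=cv$ with $c\in K^\times$, and $T'=cT$.

\emph{Step 5: descent to $Z=\Z_\ell$.} The ring $C\otimes W$ is a product of local rings $C'$, each faithfully flat over $C$. Trace duals, multiplicator rings and centers commute with this base change. So $\type(C')=\type(C)$, and the theorem applies to each $S\otimes_CC'$. The set of dimensions of $V$ is unchanged.

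Suppose that (a) holds for some $C'$. Then $\type(C)=2$. By faithful flatness, for each $T\in\cL(S)$ either $T$ or $T^t$ is free over $C$. So $S\cong\Mat_d(C)$, and $T\cong I^{\oplus d}$ for a lattice $I\subset K$ with $I$ or $I^t$ free. This is (a).

Otherwise (b) holds for every $C'$. Each $T\in\cL(S)$ is standard, because a quotient $U\oplus U$ of $T$ would give such a quotient of some $T\otimes_CC'$. For $T,T'\in\cL(S)$, consider the ideal of $C$ generated by the $S$-linear compositions $T\to T'\to T$. It becomes the unit ideal over $W$, so it equals $C$. As $C$ is local, there are $a,b\in K$ with $aT\subseteq T'$, $bT'\subseteq T$ and $ab\in C^\times$. Hence $aT=T'$.
\end{proof}

\section{Groups of rational points and Tate modules}\label{sec:points}

We return to an abelian variety $A$ over $\F_q$, with $S=\End(A)$ and center $C$. By Tate's theorems, $K=C\otimes\Q$ is the \'etale algebra $\Q[\pi]$, and
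\begin{equation}\label{eq:tate}
S\otimes\Z_\ell=\End(A[\ell^\infty])
\end{equation}
for every prime $\ell$, including the characteristic; see \cite{Tat66} and \cite{WM71}. The idempotents of $C\otimes\Z_\ell=\prod_{\p\mid\ell}C_\p$ split the $\ell$-divisible group as $A[\ell^\infty]=\prod_{\p\mid\ell}A[\p^\infty]$. Let $T_\p$ be the Tate module of the group of $\bar\F_q$-points of $A[\p^\infty]$.

\begin{lemma}\label{lem:tate}
Let $\p$ range over the primes of $C$ not containing $\pi$.
\begin{enumerate}[(a)]
\item The module $V_\p=T_\p\otimes\Q$ is faithful over $K_\p=C_\p\otimes\Q$, and the multiplicator ring of $T_\p$ in $\End_{K_\p}(V_\p)$ is $S_\p$.
\item There is an $S$-linear isomorphism $A(\F_{q^n})\cong\bigoplus_{\p\ni1-\pi^n}T_\p/(1-\pi^n)T_\p$.
\item Every $\pi$-stable lattice $T'$ in $\bigoplus_{\p\mid\ell}V_\p$ is, up to scaling, the $\ell$-adic Tate module of a quotient $B$ of $A$ by a finite \'etale $\ell$-group. If $T'=\bigoplus T'_\p$ with $T'_\p\in\cL(S_\p)$, then $\End(B)=S$.
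\end{enumerate}
\end{lemma}
\begin{proof}
The Frobenius is an automorphism of $A[\p^\infty]$, while it is nilpotent on connected finite group schemes. So $A[\p^\infty]$ is \'etale, and its endomorphisms are those of the Galois module $T_\p$. The Frobenius generator of the Galois group acts as $\pi$. Hence \eqref{eq:tate} gives $S_\p=\End_{\Z_\ell[\pi]}(T_\p)$, which is (a).

The primes containing $\pi$ contribute no geometric points, because $\pi$ is bijective on the torsion group $A(\bar\F_q)$. Thus $A(\bar\F_q)=\bigoplus_\p V_\p/T_\p$. Taking the kernel of $1-\pi^n$ gives (b).

For (c), scale $T'$ by a power of $\ell$ so that it contains $T=\bigoplus_{\p\mid\ell}T_\p$. Let $B$ be the quotient of $A$ by the finite Galois-stable subgroup $T'/T$ of $A(\bar\F_q)$. This isogeny changes only the \'etale part of $A[\ell^\infty]$, so the last claim follows from \eqref{eq:tate}.
\end{proof}

By (a), we have $S_\p\otimes\Q=\End_{K_\p}(V_\p)$. So $V_\p$ is the module defined in the introduction, and it depends only on $S$. Its dimensions over the factors of $K_\p$ are multiplicities of irreducible factors of $h$. Indeed, a factor of multiplicity $d$ corresponds to a simple factor of $S\otimes\Q$ of dimension $d^2$ over its center, by \eqref{eq:tate} for any $\ell\nmid q$.

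\begin{proof}[Proof of Main Theorem~\ref{main:points}]
Put $r=1-\pi^n$ and let $\p\ni r$. Then $\pi\notin\p$, and $T_\p\in\cL(S_\p)$. By Proposition~\ref{prop:gor} and Theorem~\ref{thm:type2}, all members of $\cL(S_\p)$ are isomorphic and standard, unless $\p$ is one of the $w$ primes in (b).

At each of those $w$ primes there are exactly two classes, the standard lattice $P_\p=C_\p^{\oplus d}$ and the nonstandard lattice $(C_\p^t)^{\oplus d}$. Their quotients by $r$ are isomorphic as groups, by Lemma~\ref{lem:trace}.(c). They are not isomorphic as modules, since they need $d$ and $2d$ generators over $C_\p$, respectively. Parts (a) and (b) now follow from Lemma~\ref{lem:tate}, whose part (c) shows that all $2^w$ choices occur.

The hypothesis of (c) excludes case (b) of Theorem~\ref{thm:type2}. We take for $e$ the idempotent of Proposition~\ref{prop:gor}, or a diagonal matrix unit in $\Mat_d(C_\p)$.
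\end{proof}

For type $3$ we use the following result.

\begin{thm}[Gulliksen \cite{Gul72}]\label{thm:gul}
Let $\Lambda$ be a commutative Artinian local ring whose socle has dimension at most $3$ over the residue field. Then the length of every faithful $\Lambda$-module is at least the length of $\Lambda$.
\end{thm}

\begin{proof}[Proof of Main Theorem~\ref{main:type3}]
Put $r=1-\pi^n$ and fix $\p\ni r$. Let $\Lambda=S_\p/rS_\p$ and $M=T_\p/rT_\p$. Since $S$ is commutative, $V_\p\cong K_\p$, so $\#M=\#\Lambda$. Since $T_\p$ has multiplicator ring $S_\p$, the $\Lambda$-module $M$ is faithful. The Pontryagin dual of $\Lambda$ is isomorphic to $S^t_\p/rS^t_\p$, so the socle of $\Lambda$ has dimension $\type_\p(S)\leq3$.

The module $mM$ is faithful over $\Lambda/\Lambda[m]$. This ring is isomorphic as a module to $m\Lambda\subseteq\Lambda$, so its socle also has dimension at most $3$. By Theorem~\ref{thm:gul}, $\#m\Lambda$ divides $\#mM$. Equivalently, $\#M[m]$ divides $\#\Lambda[m]$. Take the product over $\p$ and use Lemma~\ref{lem:tate}.(b). The failure in type $4$ is Example~\ref{ex:type4} below.
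\end{proof}

\section{Counterexamples and the dual abelian variety}\label{sec:examples}

All the examples come from one construction. Let $q\equiv2\bmod3$ be prime, and let $a_1,\dots,a_g$ be distinct nonzero multiples of $3$ with $|a_i|<2\sqrt q$. By \cite[Thm.~4.1]{Wat69}, these are the traces of ordinary elliptic curves $E_i$ over $\F_q$. Put $A_0=(E_1\times\dots\times E_g)^d$.

Since $x^2-a_ix+q\equiv(x-1)(x+1)\bmod3$, we have $K\otimes\Q_3=K^+\times K^-$, where $K^\pm\cong\Q_3^g$ and $\pi\equiv\pm1\bmod3$ in $K^\pm$. Complex conjugation swaps the two factors. By Lemma~\ref{lem:tate}.(c), any $\pi$-stable lattices $T^\pm\subset(K^\pm)^{\oplus d}$ determine a variety $A$, isogenous to $A_0$, with $3$-adic Tate module $T^+\oplus T^-$. Unless we say otherwise, $T^-=(\Z_3^g)^{\oplus d}$.

The ring $\End(A)\otimes\Z_3$ is the product of the multiplicator rings of $T^+$ and $T^-$. Away from $3$, the ring $\End(A)$ agrees with $\prod_i\Mat_d(\End(E_i))$, which has type $1$ and Gorenstein center. The $3$-rank of $A(\F_q)$ is
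\[ \rho(T^+)=\dim_{\F_3}T^+/(3,1-\pi)T^+. \]
Write $X=(1-\pi)/3\in K^+$. Its coordinates are distinct $3$-adic integers, so $O=\Z_3[X]$ has basis $1,X,\dots,X^{g-1}$. Angle brackets denote $\Z_3$-spans.

\subsection{Optimality of the bounds}

\begin{proof}[Proof of Main Theorem~\ref{main:sharp}]
Take $q=23$, the five traces $9,6,3,-3,-6$, and $d=4$. Put
\begin{align*}
I&=\langle1,X,3X^2,X^3,3X^4\rangle,\\
R=\Z_3+3I&=\langle1,3X,9X^2,3X^3,9X^4\rangle,\\
R'=\Z_3+3O&=\langle1,3X,3X^2,3X^3,3X^4\rangle.
\end{align*}
As $3O\subseteq I\subseteq O$, the lattice $R$ is a local order with maximal ideal $\m=3I$. It contains $\pi$.

We have $R'\subseteq(I:I)\subseteq I$. If $f=a+bX+cX^3$ satisfies $fX\in I$, then $3$ divides $b$ and $c$. Hence $(\m:\m)=(I:I)=R'$. In particular $\m$ is not principal, so
\[ (R:\m)=R'\qquad\text{and}\qquad(R:R')=\m. \]
Thus $\m R^t=R'^t$ has index $[R':R]=9$ in $R^t$, and $\type(R)=2$.

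Let $A$ and $B$ be given by
\[ T_A^+=R^{\oplus3}\oplus\m,\qquad T_B^+=(R^t)^{\oplus3}\oplus R'^t. \]
The multiplicator ring of a direct sum $\bigoplus_aI_a$ is the matrix ring with entries $(I_a:I_b)$. We have
\begin{align*}
(R^t:R^t)&=R=(R:R),&(R^t:R'^t)&=R'=(R:\m),\\
(R'^t:R^t)&=\m=(\m:R),&(R'^t:R'^t)&=R'=(\m:\m).
\end{align*}
So both lattices have the same multiplicator ring $S^+$, with center $R$. Hence $\End(A)=\End(B)$.

Next we bound $\type(S^+)$. Since $[\m^t:R^t]=3$, the $R$-module $\m^t$ has three generators. So $(T_A^+)^t$ has nine generators $y_{ab}$, with $1\leq a,b\leq3$. Let $x_1,x_2,x_3$ be the basis of the summand $R^{\oplus3}$ of $T_A^+$. Elements of $S^+$ can send these to any three elements of $T_A^+$. Hence the three elements $\sum_ax_ay_{ab}$ generate $(S^+)^t=T_A^+(T_A^+)^t$, and $\type(S^+)\leq3$. At all other primes both types are $1$.

Finally, multiplying the three bases above by $1-\pi=3X$ gives
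\[ \rho(R)=2,\qquad\rho(\m)=\rho(I)=3,\qquad\rho(R')=4. \]
By Lemma~\ref{lem:trace}.(c), trace duality preserves $\rho$. So $A(\F_{23})$ has $3$-rank $9$, while $B(\F_{23})$ has $3$-rank $10$.
\end{proof}

\begin{example}[The inequality fails in type $4$]\label{ex:type4}
Let $R_0=\Z_3+3\Z_3^3$. The algebra $R_0/3R_0$ has a basis $1,u_1,u_2$ with all $u_au_b=0$, so $R_0$ has type $2$. Let $1^*,u_1^*,u_2^*$ be the dual basis of $R_0^t/3R_0^t$.

Let $L=\set{v\in\Z_3^6:\sum_iv_i\equiv0\bmod3}$ and $G=\Z_3+3L$. The algebra $G/3G$ has a basis $1,g_{11},g_{12},g_{21},g_{22},z$, where $z$ spans the image of $9\Z_3^6$ and the $g_{ab}$ come from $3L$. The maximal ideal kills $z$. The product of the classes of $3v$ and $3v'$ is $(\sum_iv_iv_i')z$, for suitable $z$, and this form is nondegenerate on $L/(\Z_3+3\Z_3^6)$. So $G$ is Gorenstein.

In $\Q_3^{54}$, consider
\[ R=R_0\otimes R_0\otimes G,\qquad I=R_0\otimes R_0^t\otimes G. \]
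Then $R$ is a local order of type $4$ containing $3^4\Z_3^{54}$. Since $II^t=R^t$, we have $(I:I)=R$. Let $r=(r_i)\in R$ lift $\sum_{a,b}u_a\otimes u_b\otimes g_{ab}$. The image of $r$ acting on $R/3R$ has a basis consisting of $r$ and the four elements $u_a\otimes u_b\otimes z$. Its image on $I/3I$ has a basis consisting of the two elements $\sum_au_a\otimes1^*\otimes g_{ab}$ and the two elements $u_a\otimes1^*\otimes z$.

For a large prime $q\equiv2\bmod3$, choose $54$ traces as above with
\[ a_i\equiv(1-r_i)+q/(1-r_i)\bmod3^5. \]
By Hensel's lemma, $1-\pi\in r+3^5\Z_3^{54}\subseteq r+3R$. Take $d=1$ and $T^+=I$. The resulting squarefree variety has type at most $4$ everywhere. The group $A(\F_q)$ has $3$-rank $\rho(I)=50$, while $S/(1-\pi)S$ has $3$-rank $\rho(R)=49$.
\end{example}

\subsection{The group of points of the dual}

\begin{example}[Same endomorphism ring but different groups]\label{ex:dual}
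Take $q=23$, the four traces $9,6,3,-6$, and $d=1$. In the $i$-th coordinate of $K^+$ we have $3X(1-\bar\pi)=24-a_i$ and $\bar\pi\equiv-1\bmod3$. So $X\equiv(1,0,2,2)\bmod3$, and the trace of $X$ is a unit. Put
\[ R'=\Z_3+3O,\qquad I=\langle1,3X,X^2,3X^3\rangle. \]
The coefficient of $X^3$ in $X^4\in O$ is the trace of $X$, so $X^4\notin I$ and $I$ is not a ring. Since $R'\subseteq(I:I)\subseteq I$ and $[I:R']=3$, we get $(I:I)=R'$. Multiplying bases by $3X$ gives $\rho(I)=2$ and $\rho(R')=3$.

Let $A$ be given by $T^+=I$ and $T^-=\bar{R'}$. Then $\End(A)$ is stable under complex conjugation, so $\End(A^\vee)=\bar{\End(A)}=\End(A)$. The group $A(\F_{23})$ has $3$-rank $2$. By the Weil pairing, the Frobenius acts on the Tate module of $A^\vee$ as the transpose of $\bar\pi$ on $T^+\oplus T^-$. As $1-\bar\pi$ is invertible on $T^+$, the $3$-rank of $A^\vee(\F_{23})$ is
\[ \dim_{\F_3}T^-/(3,1-\bar\pi)T^-=\rho(R')=3. \]
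Therefore $A(\F_{23})\not\cong A^\vee(\F_{23})$.
\end{example}

\begin{thebibliography}{WM71}

\bibitem[Bas63]{Bas63} H.~Bass, \emph{On the ubiquity of Gorenstein rings}, Math. Z. \textbf{82} (1963), 8--28.

\bibitem[Ber15]{Ber15} G.~M. Bergman, \emph{Minimal faithful modules over Artinian rings}, Publ. Mat. \textbf{59} (2015), 271--300.

\bibitem[BKM]{BKM} J.~Bergstr\"om, V.~Karemaker, and S.~Marseglia, \emph{Abelian varieties over finite fields with commutative endomorphism algebra: theory and algorithms}, arXiv:2409.08865.

\bibitem[Gul72]{Gul72} T.~H. Gulliksen, \emph{On the length of faithful modules over Artinian local rings}, Math. Scand. \textbf{31} (1972), 78--82.

\bibitem[Len96]{Len96} H.~W. Lenstra, Jr., \emph{Complex multiplication structure of elliptic curves}, J. Number Theory \textbf{56} (1996), 227--241.

\bibitem[Mar]{Mar} S.~Marseglia, \emph{Cohen-Macaulay type of orders, generators and ideal classes}, arXiv:2206.03758.

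\bibitem[MS]{MS} S.~Marseglia and C.~Springer, \emph{Abelian varieties over finite fields and their groups of rational points}, Algebra Number Theory \textbf{19} (2025), no.~3. Citations refer to the November 2022 version, arXiv:2211.15280.

\bibitem[Ryb10]{Ryb10} S.~Rybakov, \emph{The groups of points on abelian varieties over finite fields}, Cent. Eur. J. Math. \textbf{8} (2010), 282--288.

\bibitem[Ryb26]{Ryb26} S.~Rybakov, \emph{Twisted Deligne modules and abelian varieties over finite fields}, arXiv:2608.16668.

\bibitem[Spr21]{Spr21} C.~Springer, \emph{The structure of the group of rational points of an abelian variety over a finite field}, Eur. J. Math. \textbf{7} (2021), 1124--1136.

\bibitem[Tat66]{Tat66} J.~Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. \textbf{2} (1966), 134--144.

\bibitem[Wat69]{Wat69} W.~C. Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 521--560.

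\bibitem[WM71]{WM71} W.~C. Waterhouse and J.~S. Milne, \emph{Abelian varieties over finite fields}, Proc. Sympos. Pure Math. \textbf{20}, Amer. Math. Soc., 1971, 53--64.

\end{thebibliography}

\end{document}
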